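\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newcommand{\bR}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Bilipschitz Bounds for Metrics on the Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a metric on $S^4$ with positive Yamabe constant. Let $\beta$ be its Weyl energy, and let $\alpha$ be the $L^1$-distance between the $Q$-curvature measures of $g$ and of a Yamabe metric in its conformal class. Chang, Prywes and Yang estimated the bilipschitz distance from $g$ to the round metric for small $\alpha$ and $\beta$, with constants that depend on the conformal class and on the Bach tensor. We prove that this distance is bounded in terms of $\alpha$ and $\beta$ alone whenever $\alpha<8\pi^2$ and $\beta<16\pi^2$. The bound has the form $1+C(\alpha+\sqrt\beta)$. Both thresholds and the power of $\beta$ are optimal.
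\end{abstract}
\maketitle

\section{Introduction}

A homeomorphism between metric spaces is $L$-bilipschitz if it multiplies every distance by a factor between $1/L$ and $L$. For a smooth metric $g$ on $S^4$, let $L(g)$ be the infimum of the numbers $L$ for which there is an $L$-bilipschitz map from $(S^4,g)$ to the unit round sphere $(S^4,g_c)$. This paper determines the range in which two curvature integrals control $L(g)$.

We normalize $g$ to have the round volume $\omega=8\pi^2/3$. A \emph{Yamabe metric} is a metric $g_0$ of volume $\omega$ that attains the Yamabe constant
\[
Y=\inf_{\hat g\in[g_0]}\operatorname{vol}(\hat g)^{-1/2}\int R_{\hat g}\,dv_{\hat g}.
\]
Every conformal class contains one. For $g=e^{2w}g_0$ put
\[
\alpha=\int_{S^4}|Q_ge^{4w}-Q_{g_0}|\,dv_{g_0},\qquad \beta=\int_{S^4}|W|^2\,dv_g .
\]
Since $\int Q\,dv=8\pi^2-\beta/2$, the condition $\int Q\,dv\ge0$ is the same as $\beta\le16\pi^2$.

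Our first theorem treats conformal factors on the round sphere. We write $w_B$ for the mean of $w$ over $B$.

\begin{theorem}\label{thm-weight}
Let $p>n\ge2$, $a=1-n/p$ and $0<\kappa\le A$. Let $w$ be a continuous function of mean zero on $S^n$. Suppose that for every ball $B$ of radius $r\le\pi$,
\begin{equation}\label{eq-a}
\fint_Be^{p(w-w_B)}\le A,
\end{equation}
and that for every measure $\nu$ on $B$ satisfying $\nu(B(z,s))\le(s/r)^a$ for all $z$ and $s$,
\begin{equation}\label{eq-b}
\int e^{|w-w_B|/\kappa}\,d\nu\le A.
\end{equation}
Then there is a $(1+C\kappa)$-bilipschitz diffeomorphism from $(S^n,e^{2w}g_c)$ to $(S^n,g_c)$, where $C=C(n,p,A)$.
\end{theorem}

The second theorem treats Yamabe metrics.

\begin{theorem}\label{thm-yamabe}
Let $y>0$ and $\beta_0<18\pi^2$. Every Yamabe metric $g_0$ on $S^4$ with $Y\ge y$ and $\beta\le\beta_0$ satisfies
\[
L(g_0)\le1+C(y,\beta_0)\sqrt\beta .
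\]
\end{theorem}

Together with an estimate for the Paneitz operator, these give our main result.

\begin{theorem}[Main Theorem]\label{thm-main}
Let $y>0$ and $\alpha_0<8\pi^2$. Let $g$ be a metric of volume $\omega$ on $S^4$ with $Y\ge y$, $\int Q\,dv\ge0$ and $\alpha\le\alpha_0$. Then
\begin{equation}\label{eq-main}
L(g)\le1+C\big(\alpha+\sqrt\beta\big),
\end{equation}
where $C$ depends only on $\alpha_0$ and $y$. In particular, if $Y>0$, $\alpha\le\alpha_0<8\pi^2$ and $\beta\le\beta_0<16\pi^2$, then \eqref{eq-main} holds with $C=C(\alpha_0,\beta_0)$.
\end{theorem}

The constants $C$ in the last two theorems come from compactness arguments and are not explicit. All three thresholds, and the square root, are sharp.

\begin{theorem}\label{thm-sharp}
On $S^4$ there are sequences of
\begin{itemize}
\item[(i)] conformally flat metrics of volume $\omega$ with $\alpha<8\pi^2$ and $L\to\infty$;
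\item[(ii)] Yamabe metrics with $Y>0$, $\beta<16\pi^2$ and $L\to\infty$;
\item[(iii)] Yamabe metrics with $\inf Y>0$, $\beta\to18\pi^2$ and $L\to\infty$;
\item[(iv)] Yamabe metrics with $Y>0$, $0<\beta\to0$ and $L\ge1+c\sqrt\beta$ for a fixed $c>0$.
\end{itemize}
\end{theorem}

The closest earlier result is the main theorem of Chang, Prywes and Yang \cite{CPY}. It assumes $Y>0$ and $\int Q\,dv\ge0$, and it requires $\alpha$ and $\beta$ to be sufficiently small. Its bound is stated as $1+C_1\alpha+C_2\beta$, where $C_1$ depends on the conformal class and $C_2$ on the squared $L^2$-norm $\gamma$ of the Bach tensor of $g_0$. Theorem \ref{thm-main} removes the smallness assumptions and both dependencies. By (iv), a term $C_2\beta$ with $C_2$ bounded cannot replace $C\sqrt\beta$. We note that the curvature estimate behind their bound, \cite[Proposition 4.2]{CPY}, yields the quantity $(\beta\gamma)^{1/4}$, which is at least a constant times $\sqrt\beta$.

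For surfaces, bilipschitz bounds from total curvature were obtained by Fu \cite{Fu} for small total curvature and by Bonk and Lang \cite{BL} in the sharp range. Bonk, Heinonen and Saksman \cite{BHS} treated conformally flat metrics with small total $Q$-curvature. Wang \cite{Wang12} obtained bilipschitz parametrizations of individual normal metrics on $\bR^n$ under the sharp condition on the total $Q$-curvature, and later a uniform isoperimetric inequality \cite{Wang15}. On a compact manifold the whole question is the uniformity of the bilipschitz constant.

Without a Bach tensor bound, the curvature is controlled only in the critical space $L^2$. Under such control, Ricci flow gives decay estimates \cite{CC} and bi-H\"older charts \cite{LL}. Laurain and Martino \cite{LM} obtain regular conformal charts assuming an $L^p$ bound on the Bach tensor. Dong and Song \cite{DS} obtain bilipschitz maps in dimension three, where $L^2$ is subcritical.

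The proof of Theorem \ref{thm-weight} follows the flow method of \cite{BHS}, which was also used in \cite{CPY}. The new point is that the strain of the vector field grows only like the logarithm of the bilipschitz constant already accumulated, so the flow cannot blow up. We construct the field from a circulation estimate in the spirit of Bourgain, Brezis and Mironescu \cite{BBM}, using a version of the curve surgery of Hernandez and Spector \cite{HS}.

For Theorem \ref{thm-yamabe} we produce bilipschitz charts by combining Uhlenbeck's gauge with a theorem of Bourgain and Brezis. The idea of building coordinates from nearly closed coframes goes back to Toro \cite{Toro} and to Heinonen and Sullivan \cite{HeS}. The charts are assembled along a bubble tree, as in \cite{AC,CQY}, and the volume argument in the necks is adapted from Tian and Viaclovsky \cite{TV}. The signature formula excludes necks with nontrivial fundamental group. For a recent blow-up analysis on homology four-spheres by Ricci flow, see Lai \cite{Lai}.

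Section \ref{sec-prelim} collects known results, and Section \ref{sec-weight} proves Theorem \ref{thm-weight}. Section \ref{sec-charts} constructs the charts and necks used in Section \ref{sec-yamabe} to prove Theorem \ref{thm-yamabe}. The Main Theorem is proved in Section \ref{sec-main}, and the examples are in Section \ref{sec-examples}.

\subsection{Notation}
We write $R$, $E$, $W$ and $\Rm$ for the scalar, traceless Ricci, Weyl and full curvatures. Our conventions are $|W|^2=\frac14W_{ijkl}W^{ijkl}$ and $Q=\frac1{12}(-\Delta R+\frac14R^2-3|E|^2)$. The volume of a set $U$ is $|U|$, and its \emph{energy} is $\int_U|\Rm|^2$. Metric balls $B(x,r)$ are closed. The constants $c,C$ may change from line to line and depend only on the parameters of the theorem being proved. For sequences, $s\ll t$ means $s/t\to0$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Yamabe Metrics}
On $S^4$ the Chern--Gauss--Bonnet formula reads
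\[
16\pi^2=\int|W|^2-\tfrac12|E|^2+\tfrac1{24}R^2 .
\]
A Yamabe metric with $Y\ge0$ has $\int R^2=Y^2\le384\pi^2$ by Aubin's inequality. Hence
\begin{equation}\label{eq-gb}
\|E\|_2^2\le2\beta,\qquad Y^2\ge24(16\pi^2-\beta).
\end{equation}
Every metric in the conformal class satisfies
\begin{equation}\label{eq-sob}
Y\|u\|_4^2\le\int6|\nabla u|^2+Ru^2 .
\end{equation}
Let $\cY$ be the set of Yamabe metrics with $Y\ge y$ and $\beta\le\beta_0<18\pi^2$. For these metrics $0<R\le12$ and $\|\Rm\|_2\le C$. The Sobolev inequality \eqref{eq-sob} gives (see \cite{Ak,SC})
\begin{equation}\label{eq-noncollapse}
|B(x,r)|\ge cr^4\quad(r\le1),\qquad \operatorname{diam}\le C .
\end{equation}

If $L(g)$ is bounded, the Laplacian of $g$ corresponds to a uniformly elliptic operator in divergence form on the round sphere. Then the Poincar\'e and Hardy inequalities, the De Giorgi--Nash--Moser estimates, and Gaussian and H\"older bounds for the heat kernel hold with uniform constants \cite{SC}.

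\subsection{Frames, Forms and Almost Isometries}
A smooth map $F$ between Riemannian four-manifolds is an \emph{$\epsilon$-isometry} if $e^{-\epsilon}|\xi|\le|dF\xi|\le e^\epsilon|\xi|$ for all tangent vectors $\xi$. We use four known theorems.

\begin{prop}[Uhlenbeck \cite{U}]\label{prop-U}
Consider a smooth metric connection over a closed ball in $\bR^4$. If its curvature $F$ is sufficiently small in $L^2$, then there is an orthonormal frame, smooth in the interior, whose connection form has $L^4$-norm at most $C\|F\|_2$.
\end{prop}

\begin{prop}[Bourgain--Brezis \cite{BB}]\label{prop-BB}
Let $\theta$ be a smooth $1$-form on a closed ball in $\bR^4$ or on $(S^4,g_c)$. There is a smooth function $f$ with
\[
\|\theta-df\|_\infty+\|\nabla(\theta-df)\|_4\le C\|d\theta\|_4 .
\]
\end{prop}

This is stated in \cite{BB} for $\bR^n$ and the cube. The present form follows by Hodge decomposition, localization and mollification.

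\begin{prop}[John \cite{J}]\label{prop-J}
For small $\epsilon$, an $\epsilon$-isometry $h\colon B(0,2)\to\bR^4$ is injective on $B(0,1)$, and $\fint_{B(0,1)}|dh-O|\le C\epsilon$ for some orthogonal matrix $O$.
\end{prop}

\begin{prop}[Lipschitz Schoenflies theorem \cite{LV,GaV}]\label{prop-S}
Let $\phi$ be a smooth embedding into $S^4$ of a neighborhood of $S^3\subset\bR^4$. Then $\phi|_{S^3}$ extends to a bilipschitz homeomorphism of the closed unit ball onto the closure of either component of $S^4\setminus\phi(S^3)$.
\end{prop}

\section{Proof of Theorem \ref{thm-weight}}\label{sec-weight}

Let $x\colon S^n\to\bR^{n+1}$ be the inclusion and $d$ the round distance. The following lemma supplies the vector field.

\begin{lemma}\label{lem-field}
Let $v$ be continuous on $S^n$ and let $m>0$. Suppose that to every ball $B$ of radius $r\le\pi$ there corresponds a constant $c_B$, with $c_{S^n}=0$, such that $\int|v-c_B|\,d\nu\le m$ for all measures $\nu$ on $B$ with $\nu(B(z,s))\le s/r$ for all $z$ and $s$. Then there is a smooth map $Z\colon S^n\to\bR^{n+1}$ with
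\[
|Z|+|dZ-v\,dx|\le C(n)m .
\]
\end{lemma}

\begin{proof}
We first show that every closed rectifiable curve $\gamma$ satisfies
\begin{equation}\label{eq-loop}
\Big|\int_\gamma v\,dx_i\Big|\le C_1m\,\ell(\gamma),
\end{equation}
where $\ell$ is length. Fix a small $h>0$ and suppose $\ell(\gamma)\ge h$. Among the subarcs of length at least $h$ whose endpoints are at distance at most half their length, choose a shortest one, $\sigma$. The whole curve is a competitor, so $\sigma$ exists. Close $\sigma$ up to a loop $\gamma'$ by a minimizing geodesic, and replace $\sigma$ in $\gamma$ by that geodesic. This shortens $\gamma$ by at least $\ell(\sigma)/2\ge h/2$. Repeating the operation, we decompose $\gamma$ into finitely many loops $\gamma'$, of total length at most $3\ell(\gamma)$, and one loop of length less than $h$.

By minimality, each proper subarc of $\sigma$ of length at least $h$ is shorter than twice the distance between its endpoints. Thus $h\le\ell(\gamma')\le6\pi$, and $\gamma'$ has length at most $Cs$ inside any ball of radius $s\ge h$. Average the arclength measure of $\gamma'$ over balls of radius $h$. The resulting measure $\nu$ satisfies $\nu(B(z,s))\le Cs$ for all $s$, and it is supported in a ball $B$ of radius $\min(\pi,2\ell(\gamma'))$. Since $\int_{\gamma'}dx_i=0$, the hypothesis gives
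\[
\Big|\int_{\gamma'}v\,dx_i\Big|\le\int_{\gamma'}|v-c_B|\,d\ell\le(Cm+\tau(h))\,\ell(\gamma'),
\]
where $\tau$ is the modulus of continuity of $v$. Summing and letting $h\to0$ proves \eqref{eq-loop}.

Fix $o\in S^n$ and let $Z_i(z)$ be the infimum of $\int_\gamma(v\,dx_i+C_1m\,d\ell)$ over curves from $o$ to $z$. By \eqref{eq-loop} it is finite and $Z_i(o)=0$. Concatenating with short geodesics shows that $Z_i$ is Lipschitz and that $|dZ_i-v\,dx_i|\le C_1m$ almost everywhere. The hypothesis for $B=S^n$, applied to arclength on a geodesic from $o$, gives $|Z_i|\le Cm$. Since $v$ is continuous, a fine mollification preserves these bounds up to a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Let $\nu$ be a measure of mass at most $1$ on a ball $B$ of radius $r$, with $\nu(B(z,s))\le M(s/r)^a$ for some $M\ge1$. The inequality $u\le\log M+e^u/M$ and \eqref{eq-b} give
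\begin{equation}\label{eq-logM}
\int|w-w_B|\,d\nu\le\kappa(\log M+A).
\end{equation}

For $0\le t\le1$ let $d_t$ be the distance of $e^{2tw}g_c$, and put $\lambda_t(B)=re^{tw_B}$. We claim that
\begin{align}
d_t(z,z')&\le C\big(d(z,z')/r\big)^a\lambda_t(B)&&\text{for }z,z'\in B,\label{eq-upper}\\
d_t(z,z')&\ge c\,\lambda_t(B)&&\text{for }B=B(z,d(z,z')).\label{eq-lower}
\end{align}
The gradient of $d_t(z,\cdot)$ is at most $e^{tw}$, so \eqref{eq-upper} follows from \eqref{eq-a} and Morrey's inequality. For \eqref{eq-lower}, take any curve from $z$ to $z'$ and send $s\in[0,r]$ to its first point at distance $s$ from $z$. The image $\nu$ of $ds/r$ is a probability measure on $B$ that gives mass at most $2s/r$ to balls of radius $s$. The $d_t$-length of the curve is at least $r\int e^{tw}d\nu$. By Jensen's inequality and \eqref{eq-logM}, this is at least $c\lambda_t(B)$.

Now let $f\colon(S^n,d_t)\to(S^n,d)$ be $L$-bilipschitz. We show that $v=w\circ f^{-1}$ satisfies the hypothesis of Lemma \ref{lem-field} with
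\begin{equation}\label{eq-key}
m=C\kappa(1+\log L).
\end{equation}
Let $\nu$ be a measure on a ball $B'$ of radius $r'$, with $\nu(B(z,s))\le s/r'$. Choose $z_1,z_2\in K=f^{-1}(B')$ at maximal round distance $r$, and put $B=B(z_1,r)\supset K$. By \eqref{eq-lower}, $\lambda_t(B)\le CLr'$. By \eqref{eq-upper}, each set $f(K\cap B(z,s))$ has diameter at most $CL^2r'(s/r)^a$. Thus \eqref{eq-logM} applies to $(f^{-1})_*\nu$ with $M=CL^2$. This proves \eqref{eq-key} with $c_{B'}=w_B$, which vanishes when $B'=S^n$.

Fix a large integer $N$. We construct $L_k$-bilipschitz diffeomorphisms $f_k\colon(S^n,d_{k/N})\to(S^n,d)$, starting from the identity. Given $f_k$, apply Lemma \ref{lem-field} to $v=w\circ f_k^{-1}$ and set
\[
\Psi=\frac{x+Z/N}{|x+Z/N|},\qquad f_{k+1}=\Psi\circ f_k .
\]
Suppose $N$ is large compared with $m$, $\|w\|_\infty$ and $\|w\|_\infty^2/\kappa$. Then every unit tangent vector $\xi$ satisfies
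\[
\big|\log|d\Psi\,\xi|-v/N\big|\le Cm/N .
\]
So $\Psi$ is a local diffeomorphism of $S^n$, hence a diffeomorphism, and
\[
1+\log L_{k+1}\le(1+C\kappa/N)(1+\log L_k).
\]
By induction $1+\log L_k\le e^{C\kappa}$ for all $k\le N$. In particular $m$ stays bounded, so one choice of $N$ serves for all steps. Since $\kappa\le A$, we obtain $L_N\le1+C\kappa$.
\end{proof}

\section{Preliminaries for Theorem \ref{thm-yamabe}}\label{sec-charts}

\subsection{Charts}
An \emph{$\epsilon$-chart of radius $r$ at $x$} is an injective $\epsilon$-isometry $\phi$ defined on $B(0,r)\subset\bR^4$, with $\phi(0)=x$ and $\|\nabla d\phi\|_4\le\epsilon$. The last condition bounds the Christoffel symbols in $L^4$. It is invariant under scaling.

\begin{lemma}\label{lem-improve}
Suppose there is a $1$-chart of radius $r$ at $x$ whose image has sufficiently small energy $\epsilon^2$. Then there is a $C\epsilon$-chart of radius $r/10$ at $x$.
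\end{lemma}

\begin{proof}
Take $r=1$ and work in the given chart. Proposition \ref{prop-U} gives an orthonormal coframe $\theta=(\theta^1,\dots,\theta^4)$ with $\|\nabla\theta\|_4\le C\epsilon$. In particular $\|d\theta\|_4\le C\epsilon$. Proposition \ref{prop-BB} gives $f\colon B(0,\frac12)\to\bR^4$ such that $b=\theta-df$ satisfies $\|b\|_\infty+\|\partial b\|_4\le C\epsilon$. The Christoffel symbols are bounded in $L^4$, so $\|\nabla b\|_4\le C\epsilon$ as well. Hence $f$ is a $C\epsilon$-isometry for the given metric, and $\|\nabla df\|_4\le C\epsilon$.

The boundary of $B(0,\frac12)$ is at Riemannian distance at least $1/(2e)$ from $0$. Lifting radial segments therefore defines a smooth right inverse of $f$ on $B(f(0),\frac1{10})$. This is the required chart.
\end{proof}

The differentials of two overlapping charts need not be close, even after a rotation. We therefore mollify at a variable scale before interpolating. For related constructions see \cite{Ch,TuV}.

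\begin{lemma}\label{lem-patch}
For every small $\eta>0$ there is $\epsilon>0$ with the following property. Let $X,X'$ be Riemannian four-manifolds and let $K_0\subset K\subset X$ be compact. Let $\Theta$ be a map, not necessarily continuous, from the $1$-neighborhood of $K$ to $X'$. Suppose that:
\begin{itemize}
\item[(a)] for $x\in K$ there are $\epsilon$-charts of radius $1$ at $x$ and at $\Theta(x)$, and $\Theta$ changes distances in $B(x,1)$ by at most $\epsilon$;
\item[(b)] $\Theta$ is an $\epsilon$-isometry on the $1$-neighborhood of $K_0$.
\end{itemize}
Then there is an $\eta$-isometry $F$ from the $\frac1{400}$-neighborhood of $K$ to $X'$, with $d(F,\Theta)\le\eta$ and $F=\Theta$ near $K_0$. If $K_0=\emptyset$, then $\|\nabla dF\|_{L^4(B(x,1/400))}\le\eta$ for all $x\in K$. If $\Theta$ changes all distances in $K$ by at most $\epsilon$, then $F$ is injective on $K$.
\end{lemma}

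\begin{proof}
Put $\sigma=1/100$. Choose a maximal $\sigma/2$-separated set $\{x_j\}$ in $\{x\in K:d(x,K_0)\ge1/4\}$. Split it into $m$ classes, each $10\sigma$-separated, where $m$ is an absolute constant. Choose charts $\phi_j$ at $x_j$ and $\phi_j'$ at $\Theta(x_j)$. After an orthogonal change of coordinates, $(\phi_j')^{-1}\Theta\phi_j$ is within $o(1)$ of the identity on $B(0,\frac13)$, as $\epsilon\to0$.

Put $b=\sigma/(100m)$. Fix a smooth function $0\le\zeta\le b$ that equals $b$ on $B(0,2\sigma)$ and is supported in $B(0,3\sigma)$. Fix a cutoff $\chi$ that equals $1$ on $B(0,\sigma)$ and is supported in $B(0,2\sigma)$. Let $\varrho$ be an even mollifier supported in the unit ball. For an $\epsilon'$-isometry $h$ between open subsets of $\bR^4$ with $|h-\mathrm{id}|\le\epsilon'$, define
\[
h_1(z)=\int h(z+\zeta(z)u)\varrho(u)\,du,\qquad\tilde h=h_1+\chi\cdot(\mathrm{id}-h_1)
\]
at the points $z$ for which $B(z,2\zeta(z))$ lies in the domain of $h$. Then
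\[
dh_1(z)=\int dh(z+\zeta u)(I+u\otimes d\zeta)\varrho(u)\,du .
\]
By Proposition \ref{prop-J} and the evenness of $\varrho$, this matrix is within $C\epsilon'$ of an orthogonal matrix. Differentiating once more gives $|D^2h_1|\le C\mathcal M(|D^2h|)+C\epsilon'$, where $\mathcal M$ is the maximal operator. On the support of $\chi$, the $C^2$-norm of $h_1-\mathrm{id}$ is at most $C\epsilon'$. Thus $\tilde h$ is a $C\epsilon'$-isometry within $\epsilon'$ of the identity, and $\|D^2\tilde h\|_4\le C\|D^2h\|_4+C\epsilon'$ on $B(0,4\sigma)$. It equals $h$ outside $B(0,3\sigma)$ and the identity inside $B(0,\sigma)$.

Start with $F=\Theta$ on the $\frac12$-neighborhood of $K_0$, and treat the classes in turn. At each stage, first remove from the domain of $F$ the points within $3b$ of its complement. For each $x_j$ in the current class, replace $h=(\phi_j')^{-1}F\phi_j$ by $\tilde h$, and extend the result by $\phi_j'\phi_j^{-1}$ to $\phi_j(B(0,\sigma))$. These modifications have disjoint supports and stay away from $K_0$. After $m$ stages the domain contains the $\sigma/4$-neighborhood of $K$, and the errors have grown by a bounded factor.

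Finally, by Proposition \ref{prop-J}, $F$ is injective on balls of a fixed radius centered in $K$. This implies the last assertion.
\end{proof}

We will apply Lemma \ref{lem-patch} after rescaling, at any fixed scale.

\begin{lemma}\label{lem-reg}
Let $g\in\cY$ and $r\le1$. If $B(x,r)$ has sufficiently small energy $\epsilon^2$, then there is a $C\epsilon$-chart of radius $cr$ at $x$.
\end{lemma}

\begin{proof}
Let $\varrho(z)$ be the supremum of the radii of $1$-charts at $z$. For each smooth metric it has a positive lower bound. By Lemma \ref{lem-improve} it suffices to show $\varrho(x)\ge cr$.

Otherwise there is a sequence with $\epsilon\to0$ and $\varrho(x)/r\to0$. Choose $z$ minimizing $\varrho(z)/(r-d(x,z))$ up to a factor $2$, and rescale so that $\varrho(z)=1$. Then $\varrho\ge1/4$ on balls about $z$ whose radii tend to infinity and whose energies tend to zero. By Lemma \ref{lem-improve}, all points of slightly smaller balls have $o(1)$-charts of radius $1/50$.

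A subsequence therefore converges in the pointed Gromov--Hausdorff sense to a complete flat manifold. The limit has Euclidean volume growth by \eqref{eq-noncollapse}, so it is $\bR^4$. Lemma \ref{lem-patch} now gives an $o(1)$-chart of radius $2$ at $z$, a contradiction.
\end{proof}

\subsection{Collars}
Fix a point $x$ and write $\rho=d(x,\cdot)$. For $\eta\le1/100$, an \emph{$\eta$-collar at $(x,t)$} is an injective $\eta$-isometry $\phi$ defined on $\{\eta t<|z|<t/\eta\}\subset\bR^4$ such that
\[
\big|\rho(\phi(z))-|z|\big|\le\eta^2t,\qquad\operatorname{im}\phi\supset\{2\eta t\le\rho\le t/(2\eta)\}.
\]

\begin{prop}\label{prop-collar}
For every $\eta$ there is $\delta>0$, and for every $V$ there is then $\Lambda$, such that the following holds. Let $g\in\cY$ and $s<r\le1$. Suppose that $|B(x,4s)|\le Vs^4$, and that $\{t\le\rho\le2t\}$ has energy at most $\delta$ for all $t\in[s,r]$. Then there is an $\eta$-collar at $(x,t)$ for every $t\in[\Lambda s,r/\Lambda]$.
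\end{prop}

\begin{proof}
By Lemma \ref{lem-reg}, every point of $\{2s\le\rho\le r\}$ has a $C\sqrt\delta$-chart of radius $c\rho$. In this region, therefore, a ball of radius $m$ for the metric $\hat g=\rho^{-2}g$ is covered by at most $C(m)$ such charts. Following minimizing geodesics towards $x$, we obtain
\begin{equation}\label{eq-growth}
|B(x,Ks)|\le C(K)Vs^4\qquad(Ks\le r).
\end{equation}
For a Lipschitz function $\zeta$ with compact support in this region, define the scale-invariant quantity
\[
\cD(\zeta)=\int\rho^{-3}\langle\nabla\rho,\nabla\zeta\rangle\,dv .
\]

\emph{Step 1: flat limits.} Consider a sequence with $\delta\to0$, and points $z$ with $s\ll t=\rho(z)\ll r$. Rescale $g$ so that $t=1$. A subsequence converges, in the pointed Gromov--Hausdorff sense for $\hat g$, to a connected flat manifold $(N,g_N)$. It carries a positive $1$-Lipschitz function $\rho$ for which $\rho^{-2}g_N$ is complete. From every point of $N$ there is a geodesic along which $\rho$ decreases to $0$ at unit speed.

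In particular $|\nabla\rho|=1$ almost everywhere on $N$. So the gradients of $\rho$ converge strongly in $L^2$ in the charts, and $\cD$ passes to the limit on uniformly Lipschitz test functions.

Developing $N$ along the descending geodesics shows that $\nabla^2(\rho^2/2)\le g_N$ in the support sense, and hence as distributions. On $N$, therefore,
\[
\cD=\rho^{-4}\big(4-\Delta(\rho^2/2)\big)
\]
is a nonnegative measure. If it vanishes, then $\nabla^2(\rho^2/2)=g_N$. In that case $N$ is the cone over a complete manifold of curvature $1$. That is, $N=(\bR^4\setminus\{0\})/\Gamma$ for a finite group $\Gamma\subset SO(4)$ acting freely, and $\rho=|z|$.

\emph{Step 2: a conical limit gives collars.} Suppose $\cD=0$ on $N$. Lemma \ref{lem-patch} gives embeddings $\phi$ into $S^4$ of larger and larger compact annuli of $N$. They are $o(1)$-isometries, with $\|\nabla d\phi\|_4\to0$ and $\rho\circ\phi-|z|\to0$.

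We claim that $\Gamma$ is trivial. The hypersurface $\Sigma=\phi(\{|z|=2\})$ divides $S^4$ into two compact domains $\Omega$ and $\Omega'$. By the Mayer--Vietoris sequence both have signature zero. By Hantzsche's theorem \cite{H}, $H_1(S^3/\Gamma)$ has the form $G\oplus G$. Suppose that $\Gamma$ is nontrivial. The classification of spherical space forms \cite{O} then shows that $\Gamma$ is conjugate in $O(4)$ to a subgroup of $SU(2)$, which is either binary dihedral of order $4k$ with $k$ even or binary icosahedral. The eta invariant of the signature operator on $S^3/\Gamma$ satisfies \cite{APS}
\[
|\eta_\Gamma|=\frac1{|\Gamma|}\sum_{\gamma\ne1}\cot^2\frac{\theta_\gamma}2,
\]
where $e^{\pm i\theta_\gamma}$ are the eigenvalues of $\gamma$. Its value is $(2k^2+1)/(6k)$ in the first case and $361/180$ in the second. So $|\eta_\Gamma|\ge3/4$.

Let $\Omega$ be the side containing $\mathcal A=\phi(\{1\le|z|\le2\})$. Choose a metric $h$ on $\Omega$ that equals $\phi_*g_N$ on $\mathcal A$. The Pontryagin form is conformally invariant and the cone is conformal to a cylinder. Hence the Atiyah--Patodi--Singer formula gives $\int_\Omega p_1(h)=\pm3\eta_\Gamma$.

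We have $p_1(g)-p_1(h)=dT$, where $T$ is the transgression form. On $\mathcal A$ it satisfies $|T|\le C(|b||\Rm|+|b|^3)$, where $b$ is the difference of the two connections. Since $\|b\|_{L^4(\mathcal A)}\to0$, we get $\|T\|_{L^1(\mathcal A)}\to0$. Let $0\le\chi\le1$ be a fixed cutoff that vanishes near $\Sigma$ and equals $1$ on $\Omega\setminus\mathcal A$. Then
\[
\frac1{4\pi^2}\int_\Omega\chi\,(|W^+|^2-|W^-|^2)\,dv=\int_\Omega\chi\,p_1(g)=\pm3\eta_\Gamma+o(1).
\]
Thus $\int_\Omega|W|^2\ge9\pi^2-o(1)$. The same holds for $\Omega'$, which contradicts $\beta\le\beta_0<18\pi^2$. The claim follows.

Next we show that $\phi$ covers the whole metric annulus. Fix a small $\sigma>0$, and let $U$ be the side of $\phi(\{|z|=\sigma\})$ that has at most half of the total volume $|S^4|$. Apply \eqref{eq-sob} to a function that equals $1$ on $U$ and is cut off in a layer of width $\sigma/2$. Since $g$ is a Yamabe metric, $R=Y|S^4|^{-1/2}$, and so
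\[
Y|U|^{1/2}\le C\sigma^2+Y|S^4|^{-1/2}|U|\le C\sigma^2+2^{-1/2}Y|U|^{1/2}.
\]
Hence $|U|\le C\sigma^4$. So $U$ is not the side containing $\phi(\{1\le|z|\le2\})$. It is the side containing $x$, and \eqref{eq-noncollapse} gives $U\subset B(x,C\sigma)$.

Consider a point outside $U$ and outside $\phi(\{\sigma\le|z|\le2/\sigma\})$. Every path from it to $x$ crosses $\phi(\{|z|=2/\sigma\})$, so it has $\rho>1/\sigma$. Since $\sigma$ is arbitrary, the maps $\phi$ are $o(1)$-collars at $(x,t)$. Moreover $|B(x,4t)|\le V_0t^4$ for an absolute constant $V_0$.

\emph{Step 3: one collar exists.} We prove the following weaker statement, with the same order of quantifiers as in the proposition.
\begin{itemize}
\item[$(*)$] If $\Lambda s\le r$, then for some $t\in[2s,\Lambda s]$ there is an $\eta$-collar at $(x,t)$, and $|B(x,4t)|\le V_0t^4$.
\end{itemize}
If $(*)$ fails, there are numbers $V_i$ and counterexamples with $\delta=1/i$ and with $\Lambda_i$ as large as we please. Put $s'=is$. By \eqref{eq-growth}, $|B(x,is')|\le V_i's'^4$, where $V_i'\ge1$ depends only on $i$ and $V_i$. Put $s''=s'\exp(iV_i')$. Choose $\Lambda_i\ge is''/s$ so large that $|B(x,4s'')|<\omega$. This is possible by \eqref{eq-growth}, because $s\le1/\Lambda_i$. Thus $\rho$ takes every value up to $4s''$.

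Let $\Phi$ be the piecewise linear function of $\rho$ that equals $1$ on $[2s',s'']$ and vanishes outside $[s',2s'']$. Then $\cD(\Phi)\le V_i'$. Choose a $\hat g$-net $\{z_j\}_{j\in J}$ of small fixed mesh in the support of $\Phi$. Write $\Phi=\sum\zeta_j$, where $\zeta_j\ge0$ is supported in the chart at $z_j$ and $\rho|\nabla\zeta_j|\le C$. We have $|J|\ge ciV_i'$. By Step 1, $\cD(\zeta_j)\ge-o(1)$ uniformly in $j$. Therefore
\[
\sum_{j\in J}|\cD(\zeta_j)|=o(|J|).
\]

Fix $m$, and let $J_m$ be the set of $j$ with $e^{m+1}s'\le\rho(z_j)\le e^{-m-1}s''$. Only $O(V_i')=o(|J|)$ net points lie below this range. Each net point above it is within bounded $\hat g$-distance of a point of $J_m$. Hence $|J_m|\ge c(m)|J|$. By averaging, there is $j\in J_m$ such that the sum of $|\cD(\zeta_k)|$ over the $z_k$ within $\hat g$-distance $m$ of $z_j$ tends to zero. Let $m\to\infty$ slowly. The flat limit based at these points $z_j$ has $\cD=0$, and Step 2 gives a contradiction.

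\emph{Step 4: all scales.} Apply $(*)$ repeatedly with $\eta=1/100$, using $V=V_0$ after the first application. This gives constants $V_1$ and $\Lambda_0$, independent of $V$, such that
\[
|B(x,4t)|\le V_1t^4\qquad\text{for }\Lambda(V)s\le t\le r/\Lambda_0 .
\]
Suppose the proposition fails. Then there is a sequence with $\delta\to0$ and $\Lambda(V)s\ll t\ll r$ that has no $\eta$-collar at $(x,t)$. Rescale so that $t=1$, and pass to a flat limit $N$ based at a point with $\rho=1$.

Given $\eta'>0$, statement $(*)$ with $V=V_1$ provides $\eta'$-collars at scales $t^-\le\eta'$ and $t^+\ge1/\eta'$, which stay bounded away from $0$ and $\infty$. Let $\Phi(\rho)$ rise linearly from $0$ to $1$ on $[t^-,2t^-]$ and fall back to $0$ on $[t^+,2t^+]$. The two transition regions contribute $2\pi^2+O(\eta')$ and $-2\pi^2+O(\eta')$ to $\cD(\Phi)$.

The support of $\Phi$ has bounded $\hat g$-diameter, since each of its points is joined to the inner collar by a radial geodesic. So $\cD(\Phi)\le C\eta'$ on $N$. Letting $\eta'\to0$ gives $\cD=0$, and Step 2 again gives a contradiction.
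\end{proof}

\section{Proof of Theorem \ref{thm-yamabe}}\label{sec-yamabe}

We first bound $L(g_0)$, and then obtain the rate for small $\beta$.

\begin{prop}\label{prop-bounded}
The numbers $L(g)$, $g\in\cY$, are bounded.
\end{prop}

\begin{proof}
Take $\epsilon$ from Lemma \ref{lem-patch} for a fixed small distortion, and take $\eta$ much smaller than $\epsilon$. Choose $\delta$ so that Proposition \ref{prop-collar} gives $\eta$-collars and Lemma \ref{lem-reg} gives $\epsilon$-charts on balls of energy at most $\delta$. All collars below are $\eta$-collars.

The \emph{inside} of a collar $\phi$ at $(x,t)$ is the closed side of $\phi(\{|z|=t\})$ that contains $x$. It lies in $B(x,2t)$. We call $\phi$ \emph{$L$-fillable} if its restriction to $\{|z|=t\}$ extends to a homeomorphism from $B(0,t)$ onto the inside that distorts lengths by a factor of at most $L$.

\emph{Step 1: crossing a neck.} Suppose that Proposition \ref{prop-collar} applies and gives collars at $(x,t)$ for all $t\in[t',t'']$, where $t''\ge4t'$. Suppose also that some collar at $(x,t')$ is $L$-fillable, with $L\ge2$. We claim that some collar at $(x,t'')$ is $L$-fillable.

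Choose scales $t'=t_0<\dots<t_k=t''$ with consecutive ratios in $[4,16]$. Choose collars $\phi_j$ at these scales, with $\phi_0$ the fillable one. On the shell $\{t_j\le|z|\le t_{j+1}\}$, both $\phi_j$ and $\phi_{j+1}$ change distances by $O(\eta t_j)$ and nearly preserve the distance to the center. After composing successively with orthogonal maps, we may assume that they differ there by $o(t_j)$ as $\eta\to0$.

Apply Lemma \ref{lem-patch} with $K$ the shell and $K_0=\partial K$, taking $\Theta=\phi_j$ for $|z|\le2t_j$ and $\Theta=\phi_{j+1}$ elsewhere. We obtain a diffeomorphism of distortion at most $2$ from the shell onto the region between the two corresponding spheres. It equals $\phi_j$ on the inner boundary and $\phi_{j+1}$ on the outer boundary. These maps fit together and extend the filling of $\phi_0$.

\emph{Step 2: the exceptional points and scales.} It suffices to show that every sequence $M_i=(S^4,g_i)$ in $\cY$ has a subsequence along which $L(g_i)$ is bounded.

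Let $\tau(z)$ be the largest radius, at most $1$, for which $B(z,\tau(z))$ has energy at most $\delta$. Choose points successively, each minimizing $\tau$ among the points $z$ for which $2\tau(z)$ is at most $1$ and at most the distance to the points already chosen. The corresponding balls have disjoint interiors and energy $\delta$, so the process stops after a bounded number of steps. Adding a point if necessary, we obtain a nonempty set $\mathcal S_i$ of bounded cardinality with $\tau\ge c\,d(\cdot,\mathcal S_i)$. Thus every $z\notin\mathcal S_i$ has an $\epsilon$-chart of radius $c\,d(z,\mathcal S_i)$.

Call the following scales exceptional: the scale $1$; the distances between distinct points of $\mathcal S_i$; and the dyadic $t\le1$ for which some annulus $\{t\le d(p,\cdot)\le4t\}$ with $p\in\mathcal S_i$ has energy greater than $\delta$. Their number is bounded. After passing to a subsequence, there are scales
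\[
t_i^1\ll t_i^2\ll\dots\ll t_i^m=1
\]
such that each exceptional scale is within a bounded factor of one of them. We may also label the points of $\mathcal S_i$ independently of $i$. Passing to further subsequences, we prove the following by induction on $l\le m$.
\begin{itemize}
\item[$(I_l)$] There is $L$ such that, for every sufficiently small $a>0$ and all large $i$, each $p\in\mathcal S_i$ has an $L$-fillable collar at $(p,at_i^l)$.
\end{itemize}
At sufficiently small scales, depending on $i$, the exponential map at $p$ gives a $2$-fillable collar and an absolute bound on the volume ratio. Hence $(I_1)$ follows from Proposition \ref{prop-collar} and Step 1.

\emph{Step 3: the induction.} Assume $(I_l)$ with $l<m$. Rescale so that $t_i^l=1$, and fix $p_0\in\mathcal S_i$. We may assume that all mutual distances in $\mathcal S_i$ converge in $[0,\infty]$. The points at bounded distance from $p_0$ then form clusters, each of diameter tending to zero. Choose one point $p$ from each cluster. Fix $a$ much smaller than the distances between clusters, and take an $L$-fillable collar $\phi_p^i$ at each $(p,a)$.

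The insides of these collars have bounded volume. Any other point at bounded distance from $p_0$ is joined to one of them by a path of bounded length, along which there are charts of a fixed radius. So every ball of fixed radius about $p_0$ has bounded volume. Proposition \ref{prop-collar} now gives collars at $(p_0,t)$ for $b\le t\le t_i^{l+1}/b$, where $b$ is a large constant. Let $\phi^i$ be a collar at $(p_0,b)$, and let $\Omega_i$ be its inside. Enlarging $b$, we may assume that $\Omega_i$ contains the insides of the $\phi_p^i$ well within its interior. Let $K_i$ be the compact region obtained by removing their interiors from $\Omega_i$.

The sets $K_i$ have bounded diameter, and there are $\epsilon$-charts of a fixed radius near them. Along a subsequence, neighborhoods of the $K_i$ converge in the Gromov--Hausdorff sense, and the collar maps converge near the boundary spheres. For $i,j$ large, there is therefore a map $\Theta$ from a neighborhood of $K_j$ to $M_i$ that changes distances by $o(1)$. We may take it to equal $\phi^i(\phi^j)^{-1}$ or $\phi_p^i(\phi_p^j)^{-1}$ near each component of $\partial K_j$.

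Lemma \ref{lem-patch}, with $K_0=\partial K_j$, gives an embedding of $K_j$ of distortion at most $2$ that agrees with $\Theta$ near the boundary. Its image is thus $K_i$. Using the fillings of the inner collars, extend it to a homeomorphism $\Omega_j\to\Omega_i$ of distortion at most $\max(2,L^2)$.

Now fix one large $j$. By Proposition \ref{prop-S}, the collar $\phi^j$ is $L'$-fillable for some $L'$. Hence the $\phi^i$ are fillable with a constant independent of $i$. Step 1 gives $(I_{l+1})$.

Finally, repeat the construction for $l=m$, omitting the outer collar and taking $\Omega_i=M_i$. It gives uniformly bilipschitz maps from one fixed smooth sphere $M_j$ onto the $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-yamabe}]
By Proposition \ref{prop-bounded} we may assume that $\epsilon=\sqrt\beta$ is small. We may also assume $\epsilon>0$, since otherwise $g_0$ is round by \eqref{eq-gb}. Write $M=(S^4,g_0)$. On $TM\oplus\bR$ consider the metric connection
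\[
D_\xi(X,u)=\big(\nabla_\xi X+u\xi,\ du(\xi)-\langle X,\xi\rangle\big).
\]
Its curvature $F$ is the difference between $\Rm$ and the tensor of constant curvature $1$. By \eqref{eq-gb}, $\|F\|_2\le C\epsilon$.

Proposition \ref{prop-bounded} gives $|B(x,r)|\le Cr^4$. Hence all balls of some fixed radius have small energy, and Lemma \ref{lem-reg} gives charts of a fixed radius everywhere. The compactness argument in Step 3 above now needs no collars, and it produces diffeomorphisms. So we may identify $M$ with the round sphere by a \emph{diffeomorphism} of bounded distortion.

The complement of a small round cap is conformal to a Euclidean ball, and both norms in Proposition \ref{prop-U} are conformally invariant. On that complement we therefore have five orthonormal sections whose covariant derivatives have $L^4$-norm at most $C\epsilon$. Cut them off and shrink the cap. Since a point has zero capacity, the first five eigenvalues of $D^*D$ satisfy $\lambda_k\le C\epsilon^2$.

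Let $s_k=(X_k,u_k)$ be corresponding eigensections, with $\fint\langle s_k,s_l\rangle=\delta_{kl}$. Moser iteration gives $|s_k|\le C$, and $\|Ds_k\|_2\le C\epsilon$. Apply the Weitzenb\"ock formula to the $1$-form $Ds_k$. Its exterior derivative is $Fs_k$ and its codifferential is $\lambda_ks_k$, so
\[
\|D^2s_k\|_2^2\le C\epsilon^2+C\|F\|_2\|Ds_k\|_4^2 .
\]
By the Kato and Sobolev inequalities the last term can be absorbed. Thus
\begin{equation}\label{eq-sections}
\|D^2s_k\|_2+\|Ds_k\|_4\le C\epsilon .
\end{equation}
We have $|\Delta\langle s_k,s_l\rangle|\le2|Ds_k||Ds_l|+C\epsilon^2$. The Green's function of $\Delta$ is $O(d^{-2})$, so Hardy's inequality and \eqref{eq-sections} give
\begin{equation}\label{eq-orth}
\|\langle s_k,s_l\rangle-\delta_{kl}\|_\infty\le C\epsilon^2 .
\end{equation}

Let $\theta_k$ be the $1$-form dual to $X_k$, and write $Ds_k=(\mathcal B_k,b_k)$. Here $\mathcal B_k=\nabla X_k+u_kI$ and $b_k=du_k-\theta_k$. In particular $|d\theta_k|\le C|Ds_k|$. By Proposition \ref{prop-BB} there is $f_k$ with $\|\theta_k-df_k\|_\infty\le C\epsilon$.

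The real component of the eigenvalue equation is $\diver b_k=\operatorname{tr}\mathcal B_k-\lambda_ku_k$. Hence
\[
\Delta(u_k-f_k)=\diver(\theta_k-df_k)+\operatorname{tr}\mathcal B_k-\lambda_ku_k .
\]
By \eqref{eq-sections} and the De Giorgi--Moser estimate, $\|u_k-f_k\|_\infty\le C\epsilon$ after adding a constant to $f_k$.

Put $f=(f_1,\dots,f_5)$. By \eqref{eq-orth}, for any orthonormal basis $e_1,\dots,e_4$ at any point, the matrix with columns $df(e_1),\dots,df(e_4),f$ is within $C\epsilon$ of an orthogonal matrix. Therefore $f/|f|\colon M\to S^4$ is a $C\epsilon$-isometry. It is a covering map, hence a diffeomorphism, and $L(g_0)\le1+C\sqrt\beta$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-main}

Let $g=e^{2w}g_0$ be as in Theorem \ref{thm-main}. Since $\beta\le16\pi^2$, Theorem \ref{thm-yamabe} applies to $g_0$, which is the background metric in this section. The transformation law for $Q$ is
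\[
Pw=2\mu,\qquad\mu=Q_ge^{4w}-Q_{g_0},
\]
where $P$ is the Paneitz operator:
\[
\langle Pu,u\rangle=\int(\Delta u)^2+\tfrac23R|\nabla u|^2-2\Ric(\nabla u,\nabla u).
\]
The function $\mu$ has integral zero, so $\int\mu^+=\int\mu^-=\alpha/2$.

We first make Gursky's positivity theorem \cite{G} quantitative.

\begin{lemma}\label{lem-coercive}
For all smooth $u$, $\ \|\nabla u\|_4^2+\|\nabla^2u\|_2^2\le C\langle Pu,u\rangle$.
\end{lemma}

\begin{proof}
Gursky and Viaclovsky \cite[Theorem 1.1]{GV} proved the following. If $Y>0$, $t\le1$ and $2\int Q+\frac16(1-t)(2-t)Y^2>0$, then some conformal metric $\tilde g$ has $R>0$ and $2\Ric<(2-t)R\tilde g$. Take $t=5/6$. By Bochner's formula, in any metric,
\begin{equation}\label{eq-bochner}
\langle Pu,u\rangle=\int|\nabla^2u|^2+\tfrac23R|\nabla u|^2-\Ric(\nabla u,\nabla u).
\end{equation}
In the metric $\tilde g$, Kato's inequality and \eqref{eq-sob} give
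\[
\langle Pu,u\rangle\ge\int|\nabla^2u|^2+\tfrac1{12}R|\nabla u|^2\ge\tfrac Y{12}\|\nabla u\|_4^2 .
\]
The two ends of this inequality are conformally invariant, so it also holds for $g_0$. Now \eqref{eq-bochner} for $g_0$ yields $\|\nabla^2u\|_2^2\le\langle Pu,u\rangle+\|\Ric\|_2\|\nabla u\|_4^2$.
\end{proof}

Let $p_t$ be the heat kernel. In place of the Green's function of $P$ we use that of $\Delta^2$,
\[
H(x,z)=\int_0^\infty t\big(p_t(x,z)-\omega^{-1}\big)\,dt .
\]

\begin{lemma}\label{lem-green}
There are functions $h_z$ on $(0,\infty)$ such that $|H(x,z)-h_z(d(x,z))|\le C$ and, for every $\eta>0$ and $s\le r$,
\begin{equation}\label{eq-slope}
0\le h_z(s)-h_z(r)\le\frac{1+\eta}{8\pi^2}\log\frac rs+C(\eta).
\end{equation}
Moreover, for every $\varphi\in W^{1,2}$,
\begin{equation}\label{eq-hardy}
\|\varphi\,\nabla H(\cdot,z)\|_2\le C\|\varphi\|_{W^{1,2}} .
\end{equation}
\end{lemma}

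\begin{proof}
Put $h_z(r)=\int_{\min(r^2,1)}^1t\,p_t(z,z)\,dt$, and write $d=d(x,z)$. The first assertion follows from the Gaussian bound for $t\le\min(d^2,1)$, the H\"older estimate
\[
|p_t(x,z)-p_t(z,z)|\le Ct^{-2}(d/\sqrt t)^\theta\qquad(d^2\le t\le1),
\]
and the spectral gap for $t\ge1$. For $r<1$ we have $0\le-rh_z'(r)=2r^4p_{r^2}(z,z)\le C$.

We claim that $r^4p_{r^2}(z,z)\le(1+\eta)/(16\pi^2)$ if there is an $\eta'$-collar at $(z,r)$ with $\eta'$ small enough. Take a sequence with $\eta'\to0$, and rescale so that $r=1$. In the collars, a subsequence of the kernels $p_t(\cdot,z)$ converges to a solution of the heat equation on $\bR^4\setminus\{0\}$. The limit has Gaussian bounds and total mass $1$. The singularity at $0$ is removable for $t>0$, so the limit is the Euclidean heat kernel. By the uniform H\"older bound, $p_1(z,z)\to(4\pi)^{-2}$, which proves the claim.

The total energy and the volume ratios of $g_0$ are bounded. By Proposition \ref{prop-collar}, the set of $r\le1$ with no $\eta'$-collar at $(z,r)$ has $dr/r$-measure at most $C(\eta')$. Integrating $h_z'$ gives \eqref{eq-slope}.

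On the annulus $\{r/2\le d\le4r\}$ we have $|H-h_z(r)|\le C$ and $|\Delta H|\le Cr^{-2}$. Let $\psi$ be supported there. Multiplying $\Delta H$ by $(H-h_z(r))\psi^2$ and integrating by parts gives
\[
\int\psi^2|\nabla H|^2\le C\int|\nabla\psi|^2+r^{-2}\psi^2 .
\]
Apply this to dyadic cutoffs of $\varphi$ and sum. Hardy's inequality then gives \eqref{eq-hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $w=w_1+w_2$, where $w_1=2\int H(\cdot,z)\mu(z)\,dv(z)$. Then $\Delta^2w_1=Pw$, so $Pw_2=-(P-\Delta^2)w_1$. By Minkowski's inequality, \eqref{eq-hardy} and Lemma \ref{lem-coercive},
\[
\langle Pw_2,w_2\rangle\le C\|\Ric\|_2\,\big\||\nabla w_1||\nabla w_2|\big\|_2\le C\alpha\langle Pw_2,w_2\rangle^{1/2}.
\]
Hence
\begin{equation}\label{eq-w2}
\|\nabla w_2\|_4\le C\alpha .
\end{equation}
We may assume $\alpha>0$, since otherwise $w$ is constant and $g=g_0$.

Identify $(S^4,g_0)$ with the round sphere by an $L_0$-bilipschitz homeomorphism, where $L_0\le1+C\sqrt\beta$. From now on distances, balls and means are the round ones. The bound \eqref{eq-w2} and the first assertion of Lemma \ref{lem-green} remain valid. Since $\alpha_0<8\pi^2$, we can fix $q>p>4$ and $\eta>0$ with
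\begin{equation}\label{eq-q}
q(1+\eta)\frac{\alpha_0}{8\pi^2}<4 .
\end{equation}
We verify the hypotheses of Theorem \ref{thm-weight} with $\kappa=C\alpha$.

Let $B=B(x_0,r)$, and put $k(x,z)=H(x,z)-h_z(\max(r,d(x_0,z)))$. By Lemma \ref{lem-green}, for $x\in B$,
\[
-C\le k(x,z)\le\frac{1+\eta}{8\pi^2}\log^+\frac r{d(x,z)}+C .
\]
The function $w_1-2\int k(\cdot,z)\mu(z)\,dv(z)$ is constant, and the second term has mean $O(\alpha)$ on $B$. Therefore, on $B$,
\[
\pm\big(w_1(x)-(w_1)_B\big)\le\frac{(1+\eta)\alpha}{8\pi^2}\int\log^+\frac r{d(x,z)}\,dm^\pm(z)+C\alpha,
\]
where $m^\pm=2\alpha^{-1}\mu^\pm dv$ are probability measures. By Jensen's inequality and \eqref{eq-q},
\[
\fint_Be^{q(w_1-(w_1)_B)}\le C .
\]
By \eqref{eq-w2} and Trudinger's inequality, every exponential moment of $w_2-(w_2)_B$ over $B$ is bounded. H\"older's inequality gives \eqref{eq-a} for $w$.

Now let $\nu$ be as in \eqref{eq-b}. Then $\int(r/d(x,z))^{a/2}\,d\nu(x)\le C$ for all $z$. So Jensen's inequality gives \eqref{eq-b} for $w_1$, with $\kappa=C\alpha$. For $w_2$, the Poincar\'e inequality gives
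\[
|w_2(x)-(w_2)_B|\le C\sum_{j\ge0}\|\nabla w_2\|_{L^4(B(x,2^{1-j}r))}\qquad(x\in B).
\]
By Fubini's theorem and \eqref{eq-w2}, for $\ell\ge4$ the $j$th term has $L^\ell(\nu)$-norm at most $C\alpha\,2^{-ja/\ell}$. Thus $\|w_2-(w_2)_B\|_{L^\ell(\nu)}\le C\ell\alpha$. Summing the exponential series gives \eqref{eq-b} for $w_2$, again with $\kappa=C\alpha$. The Cauchy--Schwarz inequality then gives it for $w$.

Let $\bar w$ be the mean of $w$. By Theorem \ref{thm-weight}, the metric $e^{-2\bar w}g$ is $L_1$-bilipschitz to $g_c$, with $L_1=L_0(1+C\alpha)$. Since $g$ and $g_c$ have the same volume, $|\bar w|\le\log L_1$. Hence
\[
L(g)\le L_1^2\le1+C(\alpha+\sqrt\beta).
\]
The last assertion of the theorem follows from the lower bound for $Y$ in \eqref{eq-gb}.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-examples}

For (ii) and (iii) we use the following obstruction.

\begin{lemma}\label{lem-obstruction}
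Let $N$ be $S^1\times\bR^3$ or $\bR\times S^3/\Gamma$ with $\Gamma$ nontrivial. Suppose that metrics $g_i$ on $S^4$ converge smoothly to $N$ in the pointed sense. Then $L(\tilde g_i)\to\infty$ for every choice of $\tilde g_i\in[g_i]$.
\end{lemma}

\begin{proof}
Otherwise a subsequence gives uniformly quasiconformal embeddings of larger and larger parts of $N$ into $(S^4,g_c)$. Normalize them at three points by M\"obius maps. A further subsequence converges to a quasiconformal embedding $F\colon N\to S^4$; see \cite{V}.

The manifold $N$ has at most cubic volume growth, so the curves tending to infinity in $N$ have zero conformal modulus. The cluster set of $F$ at each end is a continuum. It must be a point, since a nondegenerate continuum is joined to a ball by a curve family of positive modulus. Thus $F(N)$ is the complement of a finite set. This is impossible, because $N$ is not simply connected.
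\end{proof}

\begin{proof}[Proof of (i)]
Let $\nu_s$ be a smooth probability density on $(S^4,g_c)$, supported in $B(o,s)$ and bounded by $Cs^{-4}$. Solve $Pw=2\mu$ with $\mu=4\pi^2(\nu_s-\omega^{-1})$. Then $\alpha=\int|\mu|<8\pi^2$ and $\beta=0$. The Green's function of $P$ on the round sphere is $-\frac1{8\pi^2}\log|x-z|$ plus a constant. So we may take $w=-\log\max(d(o,\cdot),s)+O(1)$. The volume and the diameter of $e^{2w}g_c$ are both comparable to $\log(1/s)$. After normalizing the volume, the diameter tends to infinity as $s\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
For $\lambda<1$ close to $1$, let $\psi=\lambda(6-3x)^+$ on $[0,\infty)$. Define $f$ by $f''=2-\psi$, $f(0)=0$ and $f'(0)=2$. On $[0,2]$,
\[
f=\tfrac\lambda2x(x-2)^2+(1-\lambda)(x^2+2x).
\]
On $[2,\infty)$,
\[
f=(x-x_0)^2+\epsilon^2,\qquad x_0=3\lambda-1,\quad\epsilon^2=(1-\lambda)(9\lambda-1).
\]
In particular $f>0$ for $x>0$. With $\tau\in\bR/2\pi\mathbb Z$, the metric
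\[
g=f^{-1}dx^2+f\,d\tau^2+g_{S^2}
\]
on $\bR^2\times S^2$ is a product of surfaces of curvatures $-f''/2$ and $1$. Hence $R=\psi\ge0$ and $|W|^2=\psi^2/12$, and
\[
\beta=\frac{2\pi^2}3\int\psi^2\,dx=16\pi^2\lambda^2 .
\]
Smooth $\psi$ very near $x=2$, keeping it nonnegative and supported in $[0,2]$. This changes $x_0$, $\epsilon$ and $\beta$ arbitrarily little, and $f$ stays positive.

For $x\ge2$, the substitution $x-x_0=\epsilon\cot\theta$ gives
\[
g=\sin^{-2}\theta\,\big(d\theta^2+\sin^2\theta\,g_{S^2}+\epsilon^2d\tau^2\big).
\]
So the conformal class extends smoothly across the circle $\theta=0$. The resulting closed manifold is $(D^2\times S^2)\cup(S^1\times D^3)=S^4$.

Since $R\ge0$ and a circle has zero capacity for the Dirichlet integral, $Y\ge0$. Since $\beta<16\pi^2$, \eqref{eq-gb} gives $Y>0$. As $\lambda\to1$ we have $\epsilon\to0$. Near $\theta=0$, the metrics $\epsilon^{-2}\sin^2\theta\,g$ then converge to $S^1\times\bR^3$. Apply Lemma \ref{lem-obstruction} to the Yamabe metrics of these classes.
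\end{proof}

\begin{proof}[Proof of (iii)]
Let $Q_8$ be the quaternion group. The action of $SO(3)$ on traceless symmetric matrices of unit norm exhibits $S^4$ as the union of two copies of a disk bundle $X$ over $\bR P^2$. They are glued along $S^3/Q_8$ by an isometry of the round metric.

Let $\sigma_1,\sigma_2,\sigma_3$ be the standard invariant coframe of the unit sphere $S^3$. The interior of $X$ carries the metric
\[
V^{-1}dr^2+r^2(\sigma_1^2+\sigma_2^2+V\sigma_3^2),\qquad V=(1-r^{-2})(1+3r^{-2}),\quad r\ge1 .
\]
This is a free $\mathbb Z_2$-quotient of LeBrun's scalar-flat K\"ahler metric on $\mathcal O(-4)$ \cite{Le}, so it is half conformally flat. Since $X$ has signature zero and $|\eta_{Q_8}|=3/4$, the signature formula gives $\int_X|W|^2=9\pi^2$.

Multiply the metric by $r^{-2}$. The result converges exponentially, in the variable $\log r$, to the cylinder $\bR\times S^3/Q_8$. Its scalar curvature is
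\[
6(rV)'=6(1-2r^{-2}+9r^{-4})\ge16/3 .
\]
Interpolate to the exact cylinder near $\log r=T$, and glue two copies. The resulting metrics on $S^4$ have uniformly bounded geometry and $R\ge5$. Their Yamabe constants are therefore bounded below by a positive constant. As $T\to\infty$ we have $\beta\to18\pi^2$, and Lemma \ref{lem-obstruction} applies.
\end{proof}

\begin{proof}[Proof of (iv)]
Work in stereographic coordinates. Let $h$ be a traceless symmetric tensor, compactly supported in the unit ball $B$, whose linearized Weyl tensor is not zero. Let $g_t$ be a Yamabe metric conformal to $|dx|^2+th$. For small $t>0$ we have $Y>0$ and $0<\beta\le Ct^2$. It suffices to show that $L(g_t)\ge1+ct$.

Otherwise, along a sequence $t\to0$, there are $(1+o(t))$-bilipschitz maps $f_t\colon(S^4,g_t)\to(S^4,g_c)$. They are $(1+O(t))$-quasiconformal for the standard conformal structure. Reshetnyak's stability theorem \cite{R} states that a $K$-quasiconformal map of $2B$, with $K$ near $1$, is within $C(K-1)$ of the identity in $W^{1,2}(B)$ after composition with a M\"obius map. So we may write the compositions as $F_t=\mathrm{id}+tX_t$, with $X_t$ bounded in $W^{1,2}(B)$.

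We have $dF_t^TdF_t=\lambda_t(I+th+o(t))$ for scalar functions $\lambda_t$, which tend to $1$ in $L^1(B)$. Take traceless parts, divide by $t$, and pass to a weak limit $X$ of the $X_t$. This gives
\[
h=dX+dX^T-\tfrac12(\diver X)I .
\]
Tensors of this form have vanishing linearized Weyl tensor, a contradiction.
\end{proof}

\end{document}
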